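\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\title{Persistence exponents in Markov chains via finite geometric sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Aurzada, Mukherjee and Zeitouni on the existence of the \emph{persistence exponent}
$$\log\lambda=\lim_{n\to\infty}\frac1n\log\P_\mu(X_0\in S,\ldots,X_n\in S)$$
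for a Markov chain whose killed transition operator has a compact power. The Krein--Rutman theorem is replaced by two elementary relations for a finite geometric sum, and no resolvent, spectral theory or fixed point theorem is needed. One application of the Arzel\`a--Ascoli theorem then gives the right and the left eigenvector together. The construction also shows that, for a kernel, the left eigenvector can be taken countably additive.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a time homogeneous Markov chain $\{X_i\}_{i\ge0}$ with values in a Polish space, kernel $P(x,\dd y)$ and initial law $\mu$. Fix a non-empty Borel set $S$, which need not be compact. The probability that the chain stays in $S$ up to time $n$ is
$$
p_n:=\P_\mu(X_0\in S,\ldots,X_n\in S)=\int_S P_S^n\one\,\dd\mu,
\qquad\text{where}\quad P_Sf(x):=\int_S f(y)P(x,\dd y).
$$
If $p_n^{1/n}$ converges, its limit is called the \emph{persistence exponent}. Background on persistence can be found in the surveys \cite{AS,BMS}, and on the related theory of quasi-stationary distributions in \cite{CMS}.

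Aurzada, Mukherjee and Zeitouni \cite[Theorem 1.2]{AMZ} showed that the exponent exists, and is the top eigenvalue when it is positive, if the operator has a compact power and $\mu$ has full support. Their results on moving average (MA) and auto-regressive (AR) processes rest on this theorem. Their proof applies the Krein--Rutman theorem \cite{KR} to the compact power, converts the resulting eigenfunction into one for the operator itself, and quotes a dual statement for the left eigenvector. The step from the eigenfunction to the exponent is short, and we keep it. The difficulty lies in producing the eigenvectors.

The shortest earlier route to them that we know is the resolvent method of Bonsall \cite{Bonsall58} and Karlin \cite{Karlin}; see also \cite[Theorem 7.10]{AA}. For a non-negative operator $K$ with spectral radius $\lambda$, one forms the series $\sum_j s^{-j-1}K^j$ for $s>\lambda$ and proves that it blows up as $s\downarrow\lambda$. This is done by locating $\lambda$ in the spectrum, by a second series expansion as in \cite[Section 3.3]{Thieme}, or, for the sup norm, by a Collatz--Wielandt bound. Normalizing gives approximate eigenvectors, and compactness gives an eigenvector. The left eigenvector comes from a further duality argument, unless one shows that $\lambda$ is a pole and uses the Laurent expansion, as in \cite[Theorem 6.1]{Gluck}. For other approaches see \cite{LJ,Nussbaum} and the overview in \cite{FGM}, and for approximate eigenvectors without completeness see \cite{MP}.

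Our approach is to divide $K$ by $\|K^n\|^{1/n}$ and to stop the sum after $n$ terms. With $A:=K/\|K^n\|^{1/n}$ and $F:=I+A+\cdots+A^{n-1}$, we have
\begin{equation}\label{eq:idea}
(I-A)F=I-A^n,\qquad F^2\ge(n-1)A^n .
\end{equation}
Since $\|A^n\|=1$, the first relation says that $(I-A)F$ is bounded, and the second that $F$ is large. These two relations replace both the resolvent and the blow-up argument, and all that we use about $\lambda$ is its definition. We then pass to the limit in the operators $F/\|F\|$ themselves. This gives both eigenvectors at once, directly for $K$ and with no appeal to the adjoint.

Several ingredients are classical. The scheme of approximate eigenvectors followed by compactness belongs to the works above, and finite sums of rescaled powers are familiar from the construction of adapted norms. Our compactness step is the observation of Bonsall \cite{Bonsall67} that a compact operator acts compactly on its commutant; see also \cite{Vala}. Limits of polynomials with non-negative coefficients in a compact operator were studied in \cite{BT}. Our contribution is the use of \eqref{eq:idea}, which we have not seen elsewhere, and the resulting proof.

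The paper is arranged as follows. Section~\ref{sec:existence} states the theorem, and Section~\ref{sec:eigen} states the one lemma behind it, together with a by-product. Section~\ref{sec:concrete} applies the by-product to an example. The proofs are in Sections~\ref{sec:proof} and~\ref{sec:concrete-proof}.

\subsection{Existence of the exponent}\label{sec:existence}

We first fix the notation.

\begin{defn}
Write $\cC_b(S)$ for the Banach space of bounded continuous real functions on $S$, with the sup norm $\|\cdot\|_\infty$, and $\|\cdot\|$ for the operator norm. A linear operator $A$ on $\cC_b(S)$ is \emph{non-negative} if $f\ge0$ implies $Af\ge0$, and $A\le B$ means that $B-A$ is non-negative. It is \emph{compact} if the image of the unit ball has compact closure. The \emph{spectral radius} of a bounded operator $K$ is
$$\lambda(K):=\lim_{n\to\infty}\|K^n\|^{1/n},$$
where the limit exists by submultiplicativity.
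\end{defn}

A non-negative operator satisfies $|Af|\le\|f\|_\infty A\one$. It is therefore bounded, and
\begin{equation}\label{eq:mono}
\|A\|=\|A\one\|_\infty,\qquad\text{so that}\qquad 0\le A\le B\ \Longrightarrow\ \|A\|\le\|B\|.
\end{equation}
For the same reason, taking the norm over all bounded measurable functions, as is done in \cite{AMZ}, does not change $\|K^n\|$ or $\lambda(K)$ when $K$ is non-negative.

\begin{thm}[{\cite[Theorem 1.2]{AMZ}}]\label{thm:main}
Let $K$ and $\mu$ be as follows:
\begin{enumerate}
\item[(i)] $K$ is a non-negative linear operator on $\cC_b(S)$, and some power $K^k$, $k\ge1$, is compact.
\item[(ii)] $\mu$ is a probability measure giving positive mass to every non-empty open subset of $S$.
\end{enumerate}
Put $\lambda:=\lambda(K)$. Then, with $\log0=-\infty$,
\begin{equation}\label{eq:exponent}
\lim_{n\to\infty}\frac1n\log\int_SK^n\one\,\dd\mu=\log\lambda .
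\end{equation}
If $\lambda>0$, then $\lambda$ is the largest eigenvalue of $K$, and it has a non-negative eigenfunction $\psi\in\cC_b(S)$. In that case there is also a non-zero, bounded, non-negative, finitely additive regular measure $m$ on $S$ with
\begin{equation}\label{eq:left}
\int_SKf\,\dd m=\lambda\int_Sf\,\dd m,\qquad f\in\cC_b(S).
\end{equation}
\end{thm}

\begin{remark}\label{rem:tools}
a) For $K=P_S$, \eqref{eq:exponent} says that the persistence exponent exists and does not depend on $\mu$, subject to (ii). No irreducibility is assumed.

b) The proof uses the Arzel\`a--Ascoli theorem in the following form: a sequence of $1$-Lipschitz maps from a compact metric space to itself has a uniformly convergent subsequence.

c) The only other result quoted is \cite[Theorem IV.6.2]{DS}: on a normal space $S$, every non-negative linear functional on $\cC_b(S)$ is integration against a bounded, non-negative, finitely additive regular measure. It serves only to write the functional that we construct as a measure, as the statement requires.
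\end{remark}

\subsection{Properties of the eigenvectors}\label{sec:eigen}

Both eigenvectors are read off from a single operator.

\begin{lem}\label{lem:T}
Assume (i) and $\lambda=\lambda(K)>0$. Then there is a non-negative operator $T$ on $\cC_b(S)$ such that
$$\|T\|=1\qquad\text{and}\qquad KT=TK=\lambda T .$$
It is a limit, in operator norm, of polynomials in $K$ with non-negative coefficients.
\end{lem}

In \cite[Remark 1.3 c)]{AMZ}, the mere finite additivity of $m$ is noted as a complication caused by non-compact $S$. The norm convergence in Lemma~\ref{lem:T} removes this complication for kernels. The next proposition is not needed for Theorem~\ref{thm:main}. Eigenmeasures on non-compact spaces are obtained under other hypotheses in \cite[Section 4]{CMMS}; see also \cite{Villemonais}.

\begin{ppn}\label{ppn:measure}
In Theorem~\ref{thm:main}, suppose that $\lambda>0$ and that $Kf(x)=\int_Sf(y)K(x,\dd y)$ for a kernel of non-negative Borel measures. Then $m$ can be taken to be a countably additive Borel measure, and \eqref{eq:left} holds for all bounded measurable $f$. In particular, if $K=P_S$, then $m/m(S)$ is a quasi-stationary distribution.
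\end{ppn}

\section{Exponent for a concrete case}\label{sec:concrete}

Proposition~\ref{ppn:measure} allows one to identify the exponent from any strictly positive eigenfunction. We illustrate this with the MA(1) example for which the authors of \cite{AMZ} point out that countable additivity would be useful.

\begin{ppn}[{\cite[Proposition 3.4]{AMZ}}]\label{ppn:ma}
Let $\{\xi_i\}_{i\ge-1}$ be i.i.d.\ standard exponential variables, let $a\in(0,1)$, and set $Z_i:=\xi_i-a\xi_{i-1}$. Then
$$\P\Big(\min_{0\le i\le n}Z_i\ge0\Big)=(1-a)^{n+o(n)}.$$
\end{ppn}

\section{Proof of the results of Section~\ref{sec:intro}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound $\int_SK^n\one\,\dd\mu\le\|K^n\|$ settles the case $\lambda=0$. Assume $\lambda>0$, take $T$ from Lemma~\ref{lem:T}, and set
$$\psi:=T\one,\qquad m(f):=\int_STf\,\dd\mu .$$
Then $\psi\ge0$, and $\|\psi\|_\infty=1$ by \eqref{eq:mono}. The identities $KT=\lambda T$ and $TK=\lambda T$ give
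$$K\psi=\lambda\psi\qquad\text{and}\qquad m(Kf)=\lambda m(f).$$
The open set $\{\psi>0\}$ is non-empty, so $m(\one)=\int_S\psi\,\dd\mu>0$ by (ii). Thus $m$ is a non-zero, non-negative functional, and Remark~\ref{rem:tools} c) yields \eqref{eq:left}.

From $\psi\le\one$ we get $\lambda^n\psi=K^n\psi\le K^n\one$. Hence
$$\lambda^n\int_S\psi\,\dd\mu\ \le\ \int_SK^n\one\,\dd\mu\ \le\ \|K^n\|,$$
which proves \eqref{eq:exponent}. Finally, if $Kf=\beta f$ with $f\ne0$, then $|\beta|^n\le2\|K^n\|$ for all $n$, where the factor $2$ allows for complex $f$. So $|\beta|\le\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
For $n\ge2$ let $r_n:=\|K^n\|^{1/n}$. Then $r_n\to\lambda$, and $r_n>0$ because $K^n=0$ would force $\lambda=0$. Set
$$A:=K/r_n,\qquad F:=I+A+\cdots+A^{n-1},\qquad T_n:=F/\|F\|,$$
so that $\|A^n\|=1$. The square $F^2$ is the sum of the non-negative operators $A^{i+j}$, $0\le i,j\le n-1$, and $n-1$ of these terms have $i+j=n$. By \eqref{eq:mono},
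$$\|F\|^2\ge\|F^2\|\ge(n-1)\|A^n\|=n-1 .$$
On the other hand, $(K-r_nI)F=r_n(A^n-I)$ has norm at most $2r_n$. Therefore
\begin{equation}\label{eq:approx}
\|(K-\lambda I)T_n\|\le|r_n-\lambda|+\frac{2r_n}{\sqrt{n-1}}\longrightarrow0 .
\end{equation}

Let $C$ be the closure of $\{K^kf:\|f\|_\infty\le1\}$, which is compact by (i). Since $T_n$ has norm one and commutes with $K^k$, it is a $1$-Lipschitz map of $C$ into itself. By the Arzel\`a--Ascoli theorem, a subsequence of $\{T_n\}$ converges uniformly on $C$. Along this subsequence, $T_nK^k=K^kT_n$ converges in operator norm.

The polynomial $z^k-\lambda^k$ is divisible by $z-\lambda$, so \eqref{eq:approx} gives $\|K^kT_n-\lambda^kT_n\|\to0$. As $\lambda>0$, the operators $T_n$ themselves converge in norm along the subsequence. Their limit $T$ is non-negative, has norm one and commutes with $K$, because each $T_n$ does. By \eqref{eq:approx}, $KT=\lambda T$.
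\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{ppn:measure}]
Let $T_n\to T$ along the subsequence above. Each $T_n$ is a polynomial in the kernel $K$ with non-negative coefficients, so $f\mapsto\int_ST_nf\,\dd\mu$ is integration against a finite non-negative Borel measure $m_n$. On a metric space, finite Borel measures are regular, and the total variation norm of a finite signed Borel measure equals its norm as a functional on $\cC_b(S)$. Hence
$$\|m_n-m_\ell\|_{TV}\le\|T_n-T_\ell\| .$$
So $m_n$ converges in total variation along the subsequence. The limit is a finite Borel measure $m$ representing the functional $f\mapsto\int_STf\,\dd\mu$. By \eqref{eq:left}, the finite Borel measures $\int_Sm(\dd x)K(x,\cdot)$ and $\lambda m$ agree on $\cC_b(S)$, and so they are equal.
\end{proof}

\section{Proof for the concrete case}\label{sec:concrete-proof}

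\begin{proof}[Proof of Proposition~\ref{ppn:ma}]
Take $S=[0,\infty)$, $\mu(\dd x)=e^{-x}\dd x$ and
$$Kf(x):=\int_{ax}^\infty f(y)e^{-y}\,\dd y .$$
The probability in question equals $\int_SK^{n+1}\one\,\dd\mu$. If $\|f\|_\infty\le1$, then $Kf$ is $1$-Lipschitz and $|Kf(x)|\le e^{-ax}$. So $K$ is compact, and Theorem~\ref{thm:main} applies.

The function $g(x):=e^{-ax/(1-a)}$ satisfies $Kg=(1-a)g$, so $\lambda\ge1-a>0$. With $m$ from Proposition~\ref{ppn:measure},
$$\lambda\int_Sg\,\dd m=\int_SKg\,\dd m=(1-a)\int_Sg\,\dd m .$$
The integral is positive, since $g>0$ everywhere and $m$ is a non-zero, countably additive measure. Thus $\lambda=1-a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA}
Y.~A. Abramovich and C.~D. Aliprantis.
\emph{An Invitation to Operator Theory}.
Graduate Studies in Mathematics 50, Amer. Math. Soc., 2002.

\bibitem{AMZ}
F.~Aurzada, S.~Mukherjee and O.~Zeitouni.
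Persistence exponents in Markov chains.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 1411--1441. Numbering as in arXiv:1703.06447.

\bibitem{AS}
F.~Aurzada and T.~Simon.
Persistence probabilities and exponents.
In \emph{L\'evy Matters V}, Lecture Notes in Math. 2149, Springer, 2015, 183--224.

\bibitem{Bonsall58}
F.~F. Bonsall.
Linear operators in complete positive cones.
\emph{Proc. London Math. Soc.} (3) 8 (1958), 53--75.

\bibitem{Bonsall67}
F.~F. Bonsall.
Compact linear operators from an algebraic standpoint.
\emph{Glasgow Math. J.} 8 (1967), 41--49.

\bibitem{BT}
F.~F. Bonsall and B.~J. Tomiuk.
The semi-algebra generated by a compact linear operator.
\emph{Proc. Edinburgh Math. Soc.} (2) 14 (1965), 177--196.

\bibitem{BMS}
A.~J. Bray, S.~N. Majumdar and G.~Schehr.
Persistence and first-passage properties in nonequilibrium systems.
\emph{Adv. Phys.} 62 (2013), 225--361.

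\bibitem{CMMS}
P.~Collet, S.~Mart\'{\i}nez, S.~M\'el\'eard and J.~San Mart\'{\i}n.
Quasi-stationary distributions for structured birth and death processes with mutations.
arXiv:0904.3468.

\bibitem{CMS}
P.~Collet, S.~Mart\'{\i}nez and J.~San Mart\'{\i}n.
\emph{Quasi-Stationary Distributions: Markov Chains, Diffusions and Dynamical Systems}.
Springer, 2013.

\bibitem{DS}
N.~Dunford and J.~T. Schwartz.
\emph{Linear Operators, Part I}.
Interscience, 1958.

\bibitem{FGM}
C.~Fonte Sanchez, P.~Gabriel and S.~Mischler.
On the Krein--Rutman theorem and beyond.
arXiv:2305.06652.

\bibitem{Gluck}
J.~Gl\"uck.
Towards a Perron--Frobenius theory for eventually positive operators.
arXiv:1609.08498.

\bibitem{Karlin}
S.~Karlin.
Positive operators.
\emph{J. Math. Mech.} 8 (1959), 907--937.

\bibitem{KR}
M.~G. Krein and M.~A. Rutman.
Linear operators leaving invariant a cone in a Banach space.
\emph{Uspekhi Mat. Nauk} 3 (1948), 3--95.

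\bibitem{LJ}
D.~Li and M.~Jia.
A dynamical approach to the Perron--Frobenius theory and generalized Krein--Rutman type theorems.
arXiv:1803.02060.

\bibitem{MP}
V.~M\"uller and A.~Peperko.
On the Bonsall cone spectral radius and the approximate point spectrum.
arXiv:1612.01755.

\bibitem{Nussbaum}
R.~D. Nussbaum.
Eigenvectors of nonlinear positive operators and the linear Krein--Rutman theorem.
In \emph{Fixed Point Theory}, Lecture Notes in Math. 886, Springer, 1981, 309--330.

\bibitem{Thieme}
H.~R. Thieme.
Eigenvectors and eigenfunctionals of homogeneous order-preserving maps.
arXiv:1302.3905.

\bibitem{Vala}
K.~Vala.
On compact sets of compact operators.
\emph{Ann. Acad. Sci. Fenn. Ser. A I} 351 (1964).

\bibitem{Villemonais}
D.~Villemonais.
Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory.
arXiv:2510.19573.

\end{thebibliography}

\end{document}
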